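\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ttw}{\operatorname{tree-tw}}

\title{Bags of Small Treewidth in Graphs of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree-decomposition of a graph is \emph{optimal} if its width equals the treewidth
of the graph. The \emph{treewidth of a bag} is the treewidth of the subgraph that
the bag induces.

Hendrey and Wood proved that every graph of maximum degree at most $3$ has an optimal
tree-decomposition whose bags have bounded treewidth, and asked whether the same holds
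for maximum degree $4$. When the width is unrestricted, Liu, Norin and Wood showed that
bags of bounded treewidth can be achieved for maximum degree $5$, but not for maximum
degree $146$.

We answer the question of Hendrey and Wood and determine the exact degree threshold.
Every graph of maximum degree at most $5$ has an optimal tree-decomposition in which
every bag has treewidth at most $7$. For maximum degree $6$ there is no such bound,
even if the width may exceed the optimum by a small constant factor. We also lower $146$
to $10$: there are $n$-vertex graphs of maximum degree at most $10$ in which every
tree-decomposition has a bag of treewidth $\Omega(n)$.
\end{abstract}

\section{Introduction}

\emph{Treewidth} judges a tree-decomposition by the size of its largest bag. A large bag
can nevertheless be very simple. For example, the $n\times n$ grid has treewidth $n$, but
sweeping it column by column gives a decomposition of width $n$ in which every bag induces
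a path. (Definitions are collected in Section~\ref{sec:prelims}.)

This leads to the \emph{tree-treewidth} $\ttw(G)$, studied by \citet{LNW}. It is the least
$c$ such that $G$ has a tree-decomposition, of any width, in which every bag induces a
subgraph of treewidth at most $c$. For graphs of bounded degree, the behaviour of this
parameter depends on the value of the bound. Liu, Norin and Wood showed that tree-treewidth
is at most $15$ for maximum degree $4$, and is bounded by a constant for maximum degree $5$.
They also showed that $146$-regular graphs on $n$ vertices can have tree-treewidth
$\Omega(n)$.

\citet{HW} asked when the bags can be made simple without any loss in width. Call a
tree-decomposition of $G$ \emph{optimal} if its width is $\tw(G)$. Among other results,
they proved that planar graphs, as well as graphs of maximum degree at most $3$, have optimal
tree-decompositions with bags of treewidth at most $3$. Bags of bounded pathwidth were
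subsequently studied by \citet{HHHW}, and an iterated form of tree-treewidth by \citet{ITW}.
Hendrey and Wood left the following question open: does some constant $c$ exist such that all
graphs of maximum degree at most $4$ have optimal tree-decompositions with bags of treewidth
at most $c$?

\medskip

Our first result gives a positive answer, and does so for maximum degree $5$ as well.
A \emph{pseudoforest} is a graph in which every component has at most one cycle.

\begin{restatable}{theorem}{thmfive}\label{thm:five}
Every graph of maximum degree at most $5$ has an optimal tree-decomposition in which every
bag induces a pseudoforest after the deletion of at most five vertices. In particular,
every bag has treewidth at most $7$.
\end{restatable}

Even without optimality, this improves the bound of $15$ for maximum degree $4$. The constant
$7$ cannot be lowered below $5$, as $K_6$ shows.

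The proof builds the decomposition from the root towards the leaves. Every vertex of the
current separator has neighbours on both sides of it. Hence a vertex with three neighbours
inside the separator has only one neighbour ahead, and it can be exchanged for that neighbour
at no cost in width. An exchange may create new cycles in the separator, but we show that the
exchanges can be ordered so that these do not accumulate. When no exchange is left, the
separator induces paths and cycles, and an extremal argument supplies the next bag.

Our second result shows that degree $5$ is the exact threshold.

\begin{restatable}{theorem}{thmsix}\label{thm:six}
There is a constant $\varepsilon>0$ such that, for infinitely many $n$, some graph $G$ of
maximum degree $6$ and treewidth $n$ has the following property. Every tree-decomposition of
$G$ of width at most $(1+\varepsilon)n$ has a bag of treewidth at least $\varepsilon n$.
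\end{restatable}

The example is a cubic expander with three grids attached. Each grid contains a bramble, and
a bag lying between the three brambles must contain almost all of the expander.

Our third result concerns decompositions of arbitrary width.

\begin{restatable}{theorem}{thmten}\label{thm:ten}
There is a constant $c>0$ such that, for every sufficiently large $n$ divisible by $3$, some
$n$-vertex graph $G$ of maximum degree at most $10$ satisfies $\ttw(G)\ge cn$.
\end{restatable}

Here every vertex is placed in five random triples, and each triple is made a clique.
A weighted first-moment computation shows that every balanced separator of this graph is too
dense to have small treewidth. Consequently, the least maximum degree for which tree-treewidth
is unbounded lies between $6$ and $10$. We do not determine this second threshold exactly.

\medskip

Section~\ref{sec:prelims} contains the notation and the tools. Theorems~\ref{thm:five},
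\ref{thm:six} and~\ref{thm:ten} are proved in Sections~\ref{sec:five}, \ref{sec:six}
and~\ref{sec:ten}, respectively.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and basic definitions}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Let $G$ be a graph and
$U\subseteq V(G)$. We write $N(U)$ for the set of vertices outside $U$ that have a neighbour
in $U$, and $N[U]=U\cup N(U)$. We abbreviate $U\cup\{v\}$ and $U\setminus\{v\}$ to $U+v$ and
$U-v$. The set $U$ is \emph{connected} if it is nonempty and $G[U]$ is connected. The
\emph{components of $U$} are the vertex sets of the components of $G[U]$.

A \emph{tree-decomposition} $(T,\beta)$ of $G$ consists of a tree $T$ and a \emph{bag}
$\beta(t)\subseteq V(G)$ for each node $t$, subject to two conditions. The two ends of every
edge share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree
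of $T$. Its \emph{width} is $\max_t|\beta(t)|-1$. The \emph{treewidth} $\tw(G)$ is the least
width of a tree-decomposition of $G$. Treewidth does not increase under taking minors, and
deleting a vertex lowers it by at most one.

\subsection{Brambles and expanders}

Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a
family of pairwise touching connected sets. In a tree-decomposition, the nodes whose bags meet
a connected set form a subtree. Pairwise intersecting subtrees of a tree have a common node.
This gives the following form of the easy direction of the duality theorem of \citet{ST}.

\begin{lemma}\label{lem:helly}
Let $(T,\beta)$ be a tree-decomposition of $G$, and let $\mathcal F$ be a family of connected
sets such that every two of them meet a common bag. Then some bag meets every set in
$\mathcal F$. In particular, this holds if $\mathcal F$ is a bramble.
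\end{lemma}

Cubic expanders exist and have linear treewidth; see, for example, \citet{GM}.

\begin{theorem}\label{thm:expander}
There is a constant $c_0\in(0,1)$ such that, for infinitely many $n$, there is an $n$-vertex
$3$-regular graph of treewidth at least $c_0n$.
\end{theorem}

\subsection{Pseudoforests}

A graph is a pseudoforest if and only if none of its subgraphs has more edges than vertices.
Pseudoforests have treewidth at most $2$. The \emph{core} of a graph is what remains after
repeatedly deleting vertices of degree at most $1$. It contains every subgraph of minimum
degree at least $2$.

\begin{lemma}\label{lem:pseudo}
Let $F$ be a graph.
\begin{enumerate}
\item[(a)] Suppose that $F$ is not a pseudoforest, but $F-z$ is one for some vertex $z$. Then
$F-x$ is a pseudoforest for some vertex $x$ of degree at least $3$ in $F$.
\item[(b)] Suppose that $F$ has maximum degree at most $3$ and has at most nine vertices of
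degree $3$. Then $F$ becomes a pseudoforest after deleting at most four vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the core of $F$, and put
\[
b(F)=\sum_{v\in V(K)}(\deg_K(v)-2)=2\bigl(|E(K)|-|V(K)|\bigr).
\]
This number is even and nonnegative. It is zero exactly when $K$ is a possibly empty union of
disjoint cycles, that is, when $F$ is a pseudoforest. If $b(F)>0$, choose $x$ with
$\deg_K(x)\ge3$. The core of $F-x$ is a subgraph of $K-x$, so $b(F-x)<b(F)$. By parity,
$b(F-x)\le b(F)-2$.

In (b) we have $b(F)\le 9$, hence $b(F)\le8$, and four such deletions suffice. In (a), take
$x=z$ if $z$ has degree at least $3$. Otherwise $z\in V(K)$ and
$|E(K)|\le|E(K-z)|+2\le|V(K)|+1$. Thus $b(F)=2$, and one such deletion suffices.
\end{proof}

\subsection{Feasible sets}

To keep the width optimal, we work with the subproblems of the treewidth algorithms of
\citet{ACP} and \citet{BT}. The facts in this subsection are standard in that setting.
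Fix a graph $G$, and let $k=\tw(G)$.

\begin{definition}[feasible set]
Let $C$ be a connected set. A \emph{decomposition of $C$} is a tree-decomposition of $G[N[C]]$
of width at most $k$ in which some bag contains $N(C)$. The set $C$ is \emph{feasible} if it
has a decomposition.
\end{definition}

\begin{definition}[splitter]
A \emph{splitter} of a connected set $C$ is a set $S$ with $N(C)\subseteq S\subseteq N[C]$ and
$|S|\le k+1$ such that every component $A$ of $C\setminus S$ is feasible and satisfies
$N[A]\ne N[C]$.
\end{definition}

\begin{lemma}\label{lem:feasible}
Let $C$ be a connected set and $X=N(C)$.
\begin{enumerate}
\item[(a)] Suppose that $X\subseteq S\subseteq N[C]$ and $|S|\le k+1$, and that a decomposition
of each component of $C\setminus S$ is given. Then $C$ has a decomposition whose bags are $S$
and the bags of the given decompositions.
\item[(b)] If $C$ is feasible, then $|X|\le k$ and $C$ has a splitter.
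\item[(c)] If $C$ is feasible and some $x\in X$ has exactly one neighbour $y$ in $C$, then every
component of $C-y$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every component $A$ of $C\setminus S$ has $N(A)\subseteq S$. Create a node with bag $S$,
and for each $A$ join it to a node of the decomposition of $A$ whose bag contains $N(A)$.

(b) Fix a decomposition of $C$. Suppose that $A\subseteq C$ is connected and $N(A)$ lies in a
bag. By Lemma~\ref{lem:helly}, applied to $A$ and the singletons of $N(A)$, some bag contains
$N(A)$ and a vertex of $A$. For $A=C$ this gives $|X|\le k$.

Now let $S$ be inclusion-wise maximal among the bags containing $X$. Let $A$ be a component of
$C\setminus S$. Restricting the decomposition to $N[A]$ shows that $A$ is feasible. If
$N[A]=N[C]$, then $N(A)=S$, and by the previous paragraph some bag properly contains $S$. This
is impossible, so $S$ is a splitter.

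(c) Turn $X$ into a clique in $G[N[C]]$. The resulting graph has treewidth at most $k$. Contract
the edge $xy$, and call the new vertex $y$. In the contracted graph, $X-x+y$ is a clique, so it
lies in a bag of a tree-decomposition of width at most $k$. Every component $A$ of $C-y$
satisfies $N(A)\subseteq X-x+y$. Restricting this tree-decomposition to $N[A]$ therefore gives
a decomposition of $A$.
\end{proof}

\subsection{Balanced separations}

A \emph{balanced separation} of $G$ is a partition $(A,X,B)$ of $V(G)$ into possibly empty sets
such that there is no edge between $A$ and $B$, and $|A|,|B|\le\frac23(|A|+|B|)$.
Section~\ref{sec:ten} uses two standard separator lemmas, in the style of \citet{RS}. We include
their proofs because the precise statements matter.

\begin{lemma}\label{lem:balanced}
For every tree-decomposition of $G$, there is a balanced separation $(A,X,B)$ of $G$ such that
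$X$ is contained in a bag.
\end{lemma}

\begin{proof}
Subdivide the tree, using subsets of the original bags as new bags, so that adjacent bags are
nested and differ in at most one vertex. Call the result $(T,\beta)$.

Suppose that, for every node $t$, the set $V(G)\setminus\beta(t)$ has a component $K_t$
containing more than half of its vertices. The bags meeting $K_t$ lie in one component of
$T-t$; let $t$ point to its neighbour in that component. Two adjacent nodes $t,t'$ point to
each other, and then $K_t$ and $K_{t'}$ are disjoint. Say $\beta(t)\subseteq\beta(t')$, and put
$m=|V(G)\setminus\beta(t)|$. Both components avoid $\beta(t)$, yet $|K_t|\ge(m+1)/2$ and
$|K_{t'}|\ge m/2$. This is a contradiction.

So for some $X=\beta(t)$, each component of $V(G)\setminus X$ contains at most half of this set.
If some component contains at least a third of it, let $A$ be that component. Otherwise add
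components to $A$ until $A$ contains at least a third. Let $B$ be the union of the other
components.
\end{proof}

\begin{lemma}\label{lem:shatter}
Let $\gamma>0$, and let $F$ be a graph with at most $n$ vertices. There is a set $Z$ of at most
$(\tw(F)+1)/\gamma$ vertices such that every component of $F-Z$ has at most $\gamma n$ vertices.
\end{lemma}

\begin{proof}
Root an optimal tree-decomposition of $F$. If $F$ has more than $\gamma n$ vertices, choose a
lowest node $t$ such that the union $U$ of the bags in its subtree has more than $\gamma n$
vertices. Add $\beta(t)$ to $Z$. The components of $U\setminus\beta(t)$ have at most $\gamma n$
vertices each and have no neighbours outside $U$. Repeat with $F-U$. There are at most
$1/\gamma$ rounds.
\end{proof}

\section{Optimal decompositions for maximum degree five}\label{sec:five}

This section is devoted to our first result.

\thmfive*

Fix a graph $G$ of maximum degree at most $5$, and let $k=\tw(G)$. A vertex set $X$ is
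\emph{light} if $G[X]$ becomes a pseudoforest after deleting at most four vertices. Subsets of
light sets are light, and so are all sets of at most six vertices. A connected set $C$ is
\begin{itemize}
\item \emph{anchored} if every vertex of $N(C)$ has a neighbour outside $N[C]$, and
\item \emph{stable} if every vertex of $N(C)$ has at least two neighbours in $C$.
\end{itemize}
We will decompose feasible anchored sets with light neighbourhoods recursively. The next bag is
chosen in one of two ways, depending on whether the set is stable.

\paragraph{Exchanging one vertex.}
If the set is not stable, then some vertex of its neighbourhood can be exchanged as in
Lemma~\ref{lem:feasible}(c). A suitable choice of this vertex preserves lightness.

\begin{claim}\label{cl:unstable}
Let $C$ be anchored and not stable, and suppose that $X=N(C)$ is light. Then there is a vertex
$x\in X$ that has exactly one neighbour $y$ in $C$, and for which $X-x+y$ is light.
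\end{claim}

\begin{proof}
Let $Z\subseteq X$ be a smallest set such that $G[X\setminus Z]$ is a pseudoforest. If
$Z=\emptyset$, then any vertex $x\in X$ with exactly one neighbour in $C$ will do.

Otherwise choose $z\in Z$, and let $F=G[(X\setminus Z)+z]$. By the minimality of $Z$, the graph
$F$ is not a pseudoforest. Lemma~\ref{lem:pseudo}(a) gives a vertex $x$ with at least three
neighbours in $X$ such that $F-x$ is a pseudoforest. The vertex $x$ also has a neighbour outside
$N[C]$, and it has a neighbour in $C$. As its degree is at most $5$, it has exactly one
neighbour $y$ in $C$. Deleting the set $Z-z+y$, which has at most four vertices, from
$G[X-x+y]$ leaves $F-x$.
\end{proof}

\paragraph{Splitting a stable set.}
For a stable set, an optimal decomposition may have to introduce many vertices at once. The
following claim shows that the resulting bag can still be chosen to be light.

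\begin{claim}\label{cl:stable}
Every feasible, anchored and stable set $C$ has a light splitter.
\end{claim}

\begin{proof}
Let $X=N(C)$. Every vertex of $X$ has at least three neighbours outside $X$. Thus $G[X]$ has
maximum degree at most $2$, and is a pseudoforest.

By Lemma~\ref{lem:feasible}(b), the set $C$ has a splitter. Choose a splitter $S$ of minimum
size. Subject to this, choose $S$ so that the sequence of sizes of the components of
$C\setminus S$, listed in nonincreasing order, is lexicographically largest. Put
$Y=S\setminus X$. If $|Y|\le4$, then $S$ is light, so assume that $|Y|\ge5$.

\smallskip
\emph{Case 1: some $x\in X$ has at most one neighbour in $C\setminus S$.}
Let $Q$ be the set of neighbours of $x$ in $C$. Since $C$ is anchored, $|Q|\le4$. Hence
$X\cup Q$ is light, and $|X\cup Q|\le|S|\le k+1$. We show that $X\cup Q$ is a splitter.

Put $S^*=S\cup Q$. Either $S^*=S$, or $S^*$ arises from $S$ by adding the only neighbour of $x$
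in $C\setminus S$. In the latter case, apply Lemma~\ref{lem:feasible}(c) to the component of
$C\setminus S$ containing that neighbour. In both cases, every component of $C\setminus S^*$ is
feasible, and $|S^*-x|\le k+1$.

Let $A$ be a component of $C\setminus Q$. Then $x\notin N[A]$, so $N[A]\ne N[C]$. The set
$S^*\cap N[A]$ contains $N(A)$. It avoids $x$, so it has at most $k+1$ vertices. Every component
of $A\setminus S^*$ is a component of $C\setminus S^*$, and is therefore feasible. By
Lemma~\ref{lem:feasible}(a), the set $A$ is feasible, as required.

\smallskip
\emph{Case 2: every vertex of $X$ has at least two neighbours in $C\setminus S$.}
Since $C$ is anchored, every vertex of $X$ has degree at most $2$ in $G[S]$. We show that $S$
itself is light.

Consider a vertex $y\in Y$, and let $M_y$ be the component of $(C\setminus S)+y$ that contains
$y$. Then $N(M_y)+y\subseteq S$, and the components of $M_y-y$ are components of
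$C\setminus S$. So $M_y$ is feasible by Lemma~\ref{lem:feasible}(a). The other components of
$(C\setminus S)+y$ are components of $C\setminus S$. Since $S-y$ is not a splitter, it follows
that
\begin{equation}\label{eq:minimal}
N[M_y]=N[C]\qquad\text{for every }y\in Y.
\end{equation}
In particular, $M_y\supseteq C\setminus S$. That is,
\begin{equation}\label{eq:all}
\text{every vertex of $Y$ has a neighbour in every component of $C\setminus S$.}
\end{equation}

We distinguish cases by the number of components of $C\setminus S$. If there are none, then
$M_y=\{y\}$, and \eqref{eq:minimal} gives $|S|\le6$, so $S$ is light. Suppose that there is
exactly one component $A$. Then $X\subseteq N(A)$ by the assumption of Case~2, and
$Y\subseteq N(A)$ by \eqref{eq:all}. Hence $N[A]=N[C]$, contrary to the definition of a
splitter. If there are at least three components, then \eqref{eq:all} shows that $G[S]$ has
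maximum degree at most $2$, so $S$ is light.

It remains to consider exactly two components $A$ and $B$, where $|A|\le|B|$. By
\eqref{eq:all}, the graph $G[S]$ has maximum degree at most $3$. Let $Z\subseteq Y$ be the set
of its vertices of degree $3$. By Lemma~\ref{lem:pseudo}(b), it is enough to show that
$|Z|\le5$. We may assume that $Z\neq\emptyset$.

Let $y\in Z$. Then $y$ has exactly one neighbour $a$ in $A$. Put $S'=S-y+a$ and $M=B+y$. The
components of $C\setminus S'$ are $M$ and the components of $A-a$. Since $|S'|=|S|$ and
$|M|>|B|$, the choice of $S$ implies that $S'$ is not a splitter. Every component $A'$ of $A-a$
is feasible by Lemma~\ref{lem:feasible}(c), and satisfies $N[A']\subseteq N[A]\subsetneq N[C]$.
Therefore
\begin{equation}\label{eq:blocked}
M\text{ is not feasible}\qquad\text{or}\qquad N[M]=N[C].
\end{equation}
Note that $N(M)\subseteq S'$. Note also that $M$ is feasible whenever $|N(M)|\le k$, by
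Lemma~\ref{lem:feasible}(a) applied with the bag $N(M)+y$. If $N(M)$ were a proper subset of
$S'$, then both alternatives in \eqref{eq:blocked} would fail. Hence $N(M)=S'$.

Suppose first that there is a vertex $u\in S\setminus N(B)$. By \eqref{eq:all}, we have
$u\in X$. The equality $N(M)=S'$ shows that $u$ is adjacent to $y$. This holds for every
$y\in Z$, so $|Z|\le2$.

Suppose finally that $N(B)=S$. By Lemma~\ref{lem:feasible}(b), we have $|S|\le k$. Thus
$|N(M)|\le k$, and $M$ is feasible. Now \eqref{eq:blocked} gives $N[M]=N[C]$, which forces
$A=\{a\}$. By \eqref{eq:all}, every vertex of $Y$ is adjacent to $a$, so $|Z|\le|Y|\le5$.
\end{proof}

To continue the recursion, we also need the components left by the splitter to be anchored.

\begin{claim}\label{cl:anchored}
Let $C$ be anchored, and let $S$ be an inclusion-wise minimal splitter of $C$. Then every
component of $C\setminus S$ is anchored.
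\end{claim}

\begin{proof}
Suppose that $A$ is a component of $C\setminus S$, and that all neighbours of some $y\in N(A)$
lie in $N[A]$. Since $C$ is anchored and $N[A]\subseteq N[C]$, we have $y\notin N(C)$. Removing
$y$ from $S$ replaces the component $A$ by $A+y$ and leaves the other components unchanged. We
have $N[A+y]=N[A]$ and $N(A+y)=N(A)-y$, so every decomposition of $A$ is a decomposition of
$A+y$. Hence $S-y$ is a splitter, a contradiction.
\end{proof}

\paragraph{Assembling the decomposition.}
We now combine the two kinds of steps.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We prove the following by induction on $|N[C]|$. If $C$ is feasible and anchored and $X=N(C)$
is light, then $C$ has a decomposition in which every bag is a light set together with at most
one further vertex.

Suppose that $C$ is not stable. Take $x$ and $y$ from Claim~\ref{cl:unstable}, and put $S=X+y$.
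Lemma~\ref{lem:feasible}(b) gives $|S|\le k+1$. Let $A$ be a component of $C\setminus S=C-y$.
It is feasible by Lemma~\ref{lem:feasible}(c). Its neighbourhood is contained in $X-x+y$, and
so is light. Since $x\notin N[A]$, we have $|N[A]|<|N[C]|$. Finally, $A$ is anchored: the vertex
$y$ has the neighbour $x\notin N[A]$, and every vertex of $X$ has a neighbour outside $N[C]$.

Suppose that $C$ is stable. By Claim~\ref{cl:stable}, it has a light splitter. Let $S$ be an
inclusion-wise minimal splitter contained in this one. Then $S$ is light. Every component $A$
of $C\setminus S$ is feasible and satisfies $|N[A]|<|N[C]|$. It is anchored by
Claim~\ref{cl:anchored}, and $N(A)\subseteq S$ is light.

In both cases, apply the induction hypothesis to the components of $C\setminus S$, if there are
any, and combine the results by Lemma~\ref{lem:feasible}(a). This completes the induction.

Each component of $G$ is feasible and has empty neighbourhood, so the statement applies to it.
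Joining the resulting trees arbitrarily gives a tree-decomposition of $G$ of width at most $k$.
Every bag induces a pseudoforest after deleting at most five vertices, and so has treewidth at
most $2+5=7$.
\end{proof}

\section{A lower bound for maximum degree six}\label{sec:six}

With degree $6$, a vertex can have three neighbours inside a bag and one neighbour in each of
three directions away from it. We show that such vertices can be forced into a common bag.

\thmsix*

\begin{proof}
Let $c_0$ be the constant of Theorem~\ref{thm:expander}, and put $\varepsilon=c_0/3$. Let $H$ be
a $3$-regular graph with vertices $v_1,\dots,v_n$ and $\tw(H)\ge c_0n$, where
$n\ge1/\varepsilon$. Take three disjoint grids $\Gamma_1,\Gamma_2,\Gamma_3$, each with $n$ rows
and $2n$ columns. Let $R_{i,\ell}$ be the vertex set of row $\ell$ of $\Gamma_i$. Form $G$ from
$H$ and the three grids by joining $v_\ell$ to the first vertex of $R_{i,\ell}$, for all
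$i\in[3]$ and $\ell\in[n]$. Then $G$ has maximum degree $6$.

We first check that $\tw(G)=n$. The lower bound holds because $G$ contains the $n\times n$ grid.
For the upper bound, fix $i$. Write $(\ell,j)$ for the vertex of $\Gamma_i$ in row $\ell$ and
column $j$, and put $(\ell,0)=v_\ell$. Arrange the bags
\[
\{(1,j),\dots,(\ell,j)\}\cup\{(\ell,j-1),\dots,(n,j-1)\},
\qquad j\in[2n],\ \ell\in[n],
\]
along a path, in lexicographic order of $(j,\ell)$. Each has $n+1$ vertices, and the first
contains $V(H)$. Joining the first nodes of the three paths to a node with bag $V(H)$ gives a
tree-decomposition of width $n$.

Now let $(T,\beta)$ be any tree-decomposition of $G$ of width at most $(1+\varepsilon)n$. Its
bags have fewer than $2n$ vertices. The unions of one row and one column of $\Gamma_i$ form a
bramble. By Lemma~\ref{lem:helly}, some bag $\beta(t_i)$ meets all of these unions. This bag
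misses one of the $2n$ columns, so it meets every row $R_{i,\ell}$.

Let $t$ be the node of $T$ that lies on all three paths between pairs of $t_1,t_2,t_3$. Fix
$\ell\in[n]$. For $i\ne i'$, the connected set $R_{i,\ell}\cup\{v_\ell\}\cup R_{i',\ell}$ meets
both $\beta(t_i)$ and $\beta(t_{i'})$, and therefore meets $\beta(t)$. Thus $\beta(t)$ contains
$v_\ell$, or it meets at least two of the rows $R_{1,\ell},R_{2,\ell},R_{3,\ell}$.

Let $q=|V(H)\setminus\beta(t)|$. Summing over $\ell$ gives $|\beta(t)|\ge n+q$, so
$q\le\varepsilon n+1\le2\varepsilon n$. Consequently,
\[
\tw(G[\beta(t)])\ge\tw(H)-q\ge\varepsilon n.\qedhere
\]
\end{proof}

\section{Linear tree-treewidth for maximum degree ten}\label{sec:ten}

We finally drop the restriction on the width.

\thmten*

The proof is a first-moment argument in a configuration model, in the manner of \citet{Bol}.
It contrasts the density of a separator with the sparsity of small sets. A similar use of edge
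counts in locally tree-like graphs appears in the lower bounds for clustered colouring of
\citet{ADOV}.

\paragraph{The random graph.}
Let $n$ be divisible by $3$. Take a set $V$ of $n$ vertices, each with five \emph{ports}, and
$5n/3$ \emph{triples}, each with three \emph{slots}. Choose a uniformly random bijection from
the ports to the slots. A vertex \emph{lies in} a triple if one of its ports is mapped to a slot
of that triple. Let $G$ be the graph on $V$ in which distinct vertices are adjacent if they lie
in a common triple. Its maximum degree is at most $10$.

For $U\subseteq V$ and a triple $e$, let $j_e(U)$ be the number of slots of $e$ occupied by
ports of $U$. Define
\[
r(U)=\sum_e\max\{0,\,j_e(U)-1\}.
\]
Adding a vertex to $U$ increases $r(U)$ by at most $5$. Distinct components of $U$ meet disjoint
sets of triples, so $r(U)$ is the sum of the values of $r$ on the components of $U$.

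\paragraph{Small sets are sparse.}
Put $\eta=1/200$. Fix $\gamma\in(0,1/4)$ such that $128e\,(4\gamma)^{\eta}\le1/4$, where here
$e$ is Euler's number.

\begin{claim}\label{cl:small}
With probability at least $2/3$, every $U\subseteq V$ with $|U|\le\gamma n$ satisfies
$r(U)\le(1+\eta)|U|$.
\end{claim}

\begin{proof}
Fix $U$ of size $s$, where $1\le s\le\gamma n$, and reveal the images of its $5s$ ports one at a
time. Then $r(U)$ counts the ports that land in a triple already used by an earlier port. At
each step, at most $10s$ free slots lie in used triples, and at least $5n-5s$ slots are free.
So, given the earlier steps, the port lands in a used triple with probability at most $4s/n$.
It follows that
\[
\Pr\bigl(r(U)>(1+\eta)s\bigr)\le2^{5s}(4s/n)^{(1+\eta)s}.
\]
There are at most $(en/s)^s$ sets of size $s$. The probability of failure is therefore at most
\[
\sum_{1\le s\le\gamma n}\bigl(128e\,(4s/n)^{\eta}\bigr)^s\le\sum_{s\ge1}4^{-s}=\frac13.
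\qedhere
\]
\end{proof}

\paragraph{Balanced separators are dense.}
The first-moment computation reduces to the following inequality, which we prove first.

\begin{claim}\label{cl:numeric}
Let $p_A,p_B,p_X\ge0$ satisfy $p_A+p_B+p_X=1$ and $p_A,p_B\le\frac23(p_A+p_B)$. Put
$\lambda_i=p_i^{4/5}$ for $i\in\{A,B,X\}$, and
\[
P=(\lambda_A^3+\lambda_B^3)+4(\lambda_A^2+\lambda_B^2)\lambda_X
+3\left(\tfrac34\right)^3(\lambda_A+\lambda_B)\lambda_X^2
+\left(\tfrac34\right)^7\lambda_X^3.
\]
Then $P^{5/3}\le0.973$.
\end{claim}

\begin{proof}
Put $u=(p_A+p_B)^{4/5}$ and $w=\lambda_X$, so that $u^{5/4}+w^{5/4}=1$. For some
$\alpha\in[\frac13,\frac23]$ and all $j\in[3]$, we have
\[
\lambda_A^j+\lambda_B^j=u^j\bigl(\alpha^{4j/5}+(1-\alpha)^{4j/5}\bigr).
\]
For $j=1$, concavity bounds the last factor by $2^{1/5}<1.15$. For $j=2$ and $j=3$, convexity
bounds it by $(1+2^{8/5})/3^{8/5}<0.7$ and $(1+2^{12/5})/3^{12/5}<0.45$, respectively. Hence
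\[
P\le0.45u^3+2.8u^2w+1.46uw^2+0.14w^3.
\]
On the other hand,
\[
(0.91u+0.81w)^3\ge0.75u^3+2.01u^2w+1.79uw^2+0.53w^3.
\]
The difference of the two right-hand sides is
\begin{align*}
&0.3u^3-0.79u^2w+0.33uw^2+0.39w^3\\
&\qquad=(w-0.6u)^2\bigl(0.33u+0.39(w+1.2u)\bigr)+0.01272u^3+0.0272u^2w\ \ge\ 0.
\end{align*}
So $P\le(0.91u+0.81w)^3$. By H\"older's inequality with exponents $5$ and $5/4$,
\[
P^{5/3}\le(0.91u+0.81w)^5\le0.91^5+0.81^5<0.973.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:dense}
With probability $1-o(1)$, every balanced separation $(A,X,B)$ of $G$ satisfies
$r(X)>|X|+n/100$.
\end{claim}

\begin{proof}
Give a partition $(A,X,B)$ of $V$ the weight $(4/3)^{5(|X|-r(X))}$ if it is a balanced
separation, and the weight $0$ otherwise. We bound the expected total weight.

Fix the proportions $p_A,p_B,p_X$ of the three parts. We may assume that they satisfy the
hypothesis of Claim~\ref{cl:numeric}, and we use the notation of that claim. Let
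$h=-\sum_ip_i\ln p_i$, with the conventions $0\ln0=0$ and $0^0=1$. There are at most $\exp(nh)$
partitions with these proportions.

Fix one such partition, and label each slot by the part containing the vertex that occupies it.
This labelling is uniformly distributed over the set $\Sigma$ of labellings that use each label
$i$ exactly $5np_i$ times. The standard estimate for multinomial coefficients gives
$|\Sigma|\ge\exp(5nh)/(5n+1)^2$.

Since $5|X|=\sum_ej_e(X)$, the weight of the partition is a product of one factor per triple.
A triple carrying both labels $A$ and $B$ has factor $0$. Any other triple, with $j$ slots
labelled $X$, has factor $(4/3)^{j-5\max\{0,j-1\}}$. For $j=0,1,2,3$, these factors are
\[
1,\qquad\tfrac43,\qquad\left(\tfrac34\right)^3,\qquad\left(\tfrac34\right)^7.
\]
Write $W(\sigma)$ for the product of these factors under an arbitrary labelling $\sigma$ of the
slots. Summing over all $3^{5n}$ labellings, one triple at a time, gives
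\[
\sum_\sigma W(\sigma)\prod_{\text{slots }s}\lambda_{\sigma(s)}=P^{5n/3}.
\]
For $\sigma\in\Sigma$, the product over the slots equals $\exp(-4nh)$. Thus
$\sum_{\sigma\in\Sigma}W(\sigma)\le\exp(4nh)\,P^{5n/3}$. By Claim~\ref{cl:numeric}, the expected
total weight of the partitions with the given proportions is at most
\[
\exp(nh)\cdot\frac{(5n+1)^2}{\exp(5nh)}\cdot\exp(4nh)\,P^{5n/3}\le(5n+1)^2\,0.973^n.
\]

There are at most $(n+1)^2$ choices of proportions. A balanced separation with
$r(X)\le|X|+n/100$ has weight at least $(4/3)^{-n/20}$. By Markov's inequality, such a
separation exists with probability at most
\[
(n+1)^2(5n+1)^2\bigl(0.973\cdot(4/3)^{1/20}\bigr)^n.
\]
This tends to zero, because $(4/3)^{1/20}\le1+1/60$ and $0.973\,(1+1/60)<0.99$.
\end{proof}

\paragraph{From density to treewidth.}
A set of small treewidth can be broken into small pieces by deleting few vertices. The two
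density estimates rule this out for balanced separators.

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
For large $n$, some outcome satisfies the conclusions of both Claim~\ref{cl:small} and
Claim~\ref{cl:dense}. Fix such an outcome, and consider any tree-decomposition of $G$. By
Lemma~\ref{lem:balanced}, there is a balanced separation $(A,X,B)$ with $X$ contained in a bag.
Put $\tau=\tw(G[X])+1$.

By Lemma~\ref{lem:shatter}, there is a set $Z\subseteq X$ with $|Z|\le\tau/\gamma$ such that
every component of $X\setminus Z$ has at most $\gamma n$ vertices. Apply Claim~\ref{cl:dense} to
$X$, and Claim~\ref{cl:small} to each of these components. We obtain
\[
|X|+\frac n{100}<r(X)\le r(X\setminus Z)+5|Z|\le|X|+\frac n{200}+\frac{5\tau}\gamma.
\]
Hence $\tau>\gamma n/1000$. For large $n$, the bag containing $X$ therefore has treewidth at
least $\gamma n/2000$, and the theorem holds with $c=\gamma/2000$.
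\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2003)]{ADOV}
N.~Alon, G.~Ding, B.~Oporowski, and D.~Vertigan.
Partitioning into graphs with only small components.
\emph{Journal of Combinatorial Theory, Series B}, 87:231--243, 2003.

\bibitem[Arnborg et~al.(1987)]{ACP}
S.~Arnborg, D.~G. Corneil, and A.~Proskurowski.
Complexity of finding embeddings in a $k$-tree.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 8:277--284, 1987.

\bibitem[Bollob\'as(1988)]{Bol}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European Journal of Combinatorics}, 9:241--244, 1988.

\bibitem[Bouchitt\'e and Todinca(2001)]{BT}
V.~Bouchitt\'e and I.~Todinca.
Treewidth and minimum fill-in: grouping the minimal separators.
\emph{SIAM Journal on Computing}, 31:212--232, 2001.

\bibitem[Grohe and Marx(2009)]{GM}
M.~Grohe and D.~Marx.
On tree width, bramble size, and expansion.
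\emph{Journal of Combinatorial Theory, Series B}, 99:218--228, 2009.

\bibitem[Hendrey and Wood(2025)]{HW}
K.~Hendrey and D.~R. Wood.
Optimal tree-decompositions with bags of bounded treewidth.
arXiv:2511.22196, 2025.

\bibitem[Hendrey et~al.(2026)]{HHHW}
K.~Hendrey, R.~Hickingbotham, J.~Hodor, and D.~R. Wood.
Optimal tree-decompositions with bags of bounded pathwidth.
arXiv:2607.27601, 2026.

\bibitem[Illingworth et~al.(2026)]{ITW}
F.~Illingworth, N.~Karol, C.-H. Liu, P.~Micek, B.~Mohar, S.~Norin, R.~Steiner, and D.~R. Wood.
Iterated treewidth.
arXiv:2612.04784, 2026.

\bibitem[Liu et~al.(2024)]{LNW}
C.-H. Liu, S.~Norin, and D.~R. Wood.
Product structure and tree-decompositions.
arXiv:2410.20333, 2024.

\bibitem[Robertson and Seymour(1986)]{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{Journal of Algorithms}, 7:309--322, 1986.

\bibitem[Seymour and Thomas(1993)]{ST}
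P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 58:22--33, 1993.

\end{thebibliography}

\end{document}
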